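# A short proof of the isoperimetric inequality for Q-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi Wang proved that a normal conformal metric on $\mathbb R^n$ with $\int Q^+dv_g<c_n$ and $\int Q^-dv_g<\infty$ satisfies an isoperimetric inequality whose constant depends only on $n$ and these two integrals. Her proof uses Muckenhoupt weights and the David–Semmes theorem on strong $A_\infty$ weights. We give a one-page proof from first principles, with an explicit constant. By a separate argument, we also show that the constant can be chosen independently of $\int Q^-dv_g$.

## 1. Introduction

Let $n\ge2$ be even and let $g=e^{2u}|dx|^2$ be a smooth metric on $\mathbb R^n$, with scalar curvature $R_g$. Its $Q$-curvature is given by $(-\Delta)^{n/2}u=2Q_ge^{nu}$. Put
$$
c_n=2^{n-2}\left(\tfrac{n-2}{2}\right)!\,\pi^{n/2},\qquad \alpha=\int Q_g^+\,dv_g,\qquad \beta=\int Q_g^-\,dv_g .
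$$
We assume throughout that $\alpha<c_n$ and $\beta<\infty$. The measures $d\mu_\pm=c_n^{-1}Q_g^\pm\,dv_g$ then have masses
$$
a=\alpha/c_n<1,\qquad b=\beta/c_n<\infty .
$$
Let $\mu=\mu_+-\mu_-$ and
$$
U(x)=\int\log\frac{|y|}{|x-y|}\,d\mu(y).
$$
The integral converges absolutely because $\mu$ has a continuous integrable density. The metric is called *normal* if $u-U$ is constant.

We write $\omega_n$ for the volume of the Euclidean unit ball and $\sigma$ for Euclidean surface measure. Thus $|E|_g=\int_Ee^{nu}dx$ and $|\partial\Omega|_g=\int_{\partial\Omega}e^{(n-1)u}d\sigma$.

**Theorem 1** (Wang [W2], here with an explicit constant). *Suppose that $g$ is normal, or that $g$ is complete and $R_g\ge0$ outside a compact set. Then every bounded domain $\Omega$ with smooth boundary satisfies*
$$
|\Omega|_g^{\frac{n-1}{n}}\le \omega_n^{-1/n}\left(\frac{2\cdot4^{b}}{(1-a)^{1/n}}\right)^{n-1}|\partial\Omega|_g .
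$$

The second hypothesis serves only to imply normality. In the arXiv version of [W2] it is written as $\liminf_{|x|\to\infty}R_g\ge0$, with a reference to [CQY], where the condition is $R_g\ge 0$ near infinity. If the $\liminf$ is read literally, the statement is false for $n\ge6$ and true for $n=2,4$. We verify this in Sections 3 and 4, so both readings are settled.

### Previous results

For $n=2$ the sharp inequality is due to Fiala [F] and Huber [H1]. In higher dimensions, Bonk, Heinonen and Saksman [BHS] treated small $\alpha+\beta$. Wang [W1] treated $\int Q_g\,dv_g<c_n$, with a constant depending on the metric, and then obtained the uniform constant in [W2].

Recently Li and Xu [LX] found the sharp constant when $Q_g\ge0$, using Brendle's isoperimetric inequality. They also reduced the sharp inequality for $Q_g\le0$ to the Cartan–Hadamard conjecture, proofs of which have since been announced (see [ADNR] and its references). Chen, Gui and Zhang [CGZ] proved a sharp inequality on the unit ball under higher-order boundary conditions.

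For sign-changing $Q_g$ and arbitrary domains in dimension $n>2$, the only proof of the uniform inequality that I know is that of [W2]. It factors $e^{nu}$ into two weights. One is shown to be $A_1$. The other is shown to be strong $A_\infty$, using Cartan's lemma and Hausdorff content. The product is then shown to be $A_p$, and the proof ends by invoking a lemma of Semmes and the Sobolev inequality of David and Semmes [DS].

### What is new

The main contribution is the proof in Section 2. It uses only Jensen's inequality, Tonelli's theorem, radial projection onto a sphere, and the subharmonicity of $\log|x|$. It needs no theory of weights, no doubling property, no covering lemma, and not even the Euclidean isoperimetric inequality.

The key observation is that, along a ray from a fixed point, the loss caused by $Q^-$ is bounded by a function of the direction alone, and this function has mean at most $b\log4$.

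Some ingredients are borrowed. Applying Jensen's inequality to $\mu_+$ is a classical device, also used in [W2]. Inequality (4) below has the form of the representation formula in [DS], but we obtain it directly. Lemma 3 is the usual rearrangement bound for the Riesz potential of a set.

We also prove the following strengthening, which appears to be new. It is not used in the proof of Theorem 1.

**Theorem 2.** *Let $n>2$, and suppose that $g$ is normal or, more generally, that $u-U$ is convex. Then every bounded domain $\Omega$ with smooth boundary satisfies*
$$
|\Omega|_g\le\frac{C(n)}{1-a}\,|\partial\Omega|_g^{\frac n{n-1}} .
$$

This is the Fiala–Huber inequality in higher dimensions, up to a dimensional factor. In both theorems the order of growth as $a\to1$ is optimal. Indeed, if $\mu\ge0$ has compact support and $u=U$, then $e^{u}\sim c|x|^{-a}$ at infinity. For large balls $B$, the ratio $|B|_g/|\partial B|_g^{n/(n-1)}$ therefore tends to a dimensional constant divided by $1-a$.

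## 2. Proof of Theorem 1 for normal metrics

From now on, $m=n-1$.

**Lemma 3.** *Let $\nu$ be a measure on $\mathbb R^n$ with a positive continuous density, and let $0\le s<1$. For every point $x$ and every bounded Borel set $E$,*
$$
\int_E\frac{d\nu(z)}{\nu\big(B(x,|x-z|)\big)^{s}}\le\frac{\nu(E)^{1-s}}{1-s}.
$$

*Proof.* Let $T(z)=\nu(B(x,|x-z|))$. For $0<t<\nu(\mathbb R^n)$, the set $\{T<t\}$ is the ball about $x$ of $\nu$-measure $t$. So $T$ pushes $\nu$ forward to Lebesgue measure on $(0,\nu(\mathbb R^n))$. It therefore pushes $\nu|_E$ forward to a measure of mass $\nu(E)$ and density at most $1$. Since $t^{-s}$ is nonincreasing, $\int_ET^{-s}d\nu\le\int_0^{\nu(E)}t^{-s}dt$. ∎

Apply the lemma to Lebesgue measure, and use $(1+t)^{ns}\le(1+t^s)^n\le2^{n-1}(1+t^{ns})$. This gives, for all $x,y\in\mathbb R^n$ and $r>0$,
$$
\int_{B(x,r)}\Big(1+\frac r{|\xi-y|}\Big)^{ns}d\xi\le\frac{2^n\omega_nr^n}{1-s}. \tag{1}
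$$

**Step 1. The volume of a Euclidean ball.** For $\xi\in B(x,r)$, normality and the triangle inequality give
$$
\begin{aligned}
u(\xi)-u(x)&=\int\log\frac{|x-y|}{|\xi-y|}\,d\mu(y)\\
&\le\int\log\Big(1+\frac r{|\xi-y|}\Big)d\mu_+(y)+\int\log\Big(1+\frac r{|x-y|}\Big)d\mu_-(y).
\end{aligned}
$$
The last term does not depend on $\xi$. The term before it vanishes if $a=0$. Otherwise, Jensen's inequality gives
$$
\exp\Big(n\int\log\Big(1+\frac r{|\xi-y|}\Big)d\mu_+(y)\Big)\le\int\Big(1+\frac r{|\xi-y|}\Big)^{na}\frac{d\mu_+(y)}a .
$$
Integrate $e^{nu(\xi)}$ over $B(x,r)$ and use (1) with $s=a$. With $A=2\big(\omega_n/(1-a)\big)^{1/n}$, we get
$$
|B(x,r)|_g^{1/n}\le A\,r\,e^{u(x)}\exp\int\log\Big(1+\frac r{|x-y|}\Big)d\mu_-(y). \tag{2}
$$

**Step 2. The boundary seen from an interior point.** Fix $z\in\Omega$. For $x,y\neq z$, write $x=z+r\theta$ and $y=z+\rho\hat y$, where $r,\rho>0$ and $\theta,\hat y$ are unit vectors. Then
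$$
r|\theta-\hat y|\le|r\theta-\rho\hat y|+|\rho-r|\le2|x-y| .
$$
Since also $|\theta-\hat y|\le2$, we have $1+r/|x-y|\le4/|\theta-\hat y|$. So (2) yields
$$
|B(x,r)|_g^{1/n}\le A\,r\,e^{u(x)+\Phi(\theta)},\qquad\text{where}\quad \Phi(\theta)=\int\log\frac4{|\theta-\hat y|}\,d\mu_-(y)\in[0,\infty]. \tag{3}
$$
The function $\log|\cdot-\,\hat y|$ is subharmonic on $\mathbb R^n$ and vanishes at the origin, so its mean over $S^{n-1}$ is nonnegative. By Tonelli's theorem, the mean of $\Phi$ over $S^{n-1}$ is at most $b\log4$.

Every ray from $z$ meets $\partial\Omega$. Thus the radial projection $x\mapsto\theta$ maps $\partial\Omega$ onto $S^{n-1}$, and its Jacobian is at most $|x-z|^{-m}$. Using (3), then this projection, then Jensen's inequality, we obtain
$$
\int_{\partial\Omega}\frac{e^{mu(x)}\,d\sigma(x)}{|B(x,|x-z|)|_g^{m/n}}
\ge\frac1{A^{m}}\int_{\partial\Omega}\frac{e^{-m\Phi(\theta)}}{|x-z|^m}\,d\sigma(x)
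\ge\frac1{A^{m}}\int_{S^{n-1}}e^{-m\Phi}\,d\sigma
\ge\frac{n\omega_n}{(4^bA)^m}. \tag{4}
$$

**Step 3. Integration over the interior point.** Integrate (4) over $z\in\Omega$ with respect to $dv_g$. Tonelli's theorem and Lemma 3, with $\nu=v_g$ and $s=m/n$, give
$$
\frac{n\omega_n}{(4^bA)^m}\,|\Omega|_g
\le\int_{\partial\Omega}e^{mu(x)}\int_\Omega\frac{dv_g(z)}{|B(x,|x-z|)|_g^{m/n}}\,d\sigma(x)
\le n\,|\Omega|_g^{1/n}\,|\partial\Omega|_g .
$$
Hence $|\Omega|_g^{m/n}\le\omega_n^{-1}(4^bA)^m|\partial\Omega|_g$, which is the asserted inequality. ∎

This proof uses neither completeness nor the parity of $n$. It uses only the representation $u=U+\text{const}$.

## 3. The scalar curvature hypothesis

It remains to see that the second hypothesis of Theorem 1 implies normality. This is known, and [W2] quotes it.

For $n=2$ we quote, as [W2] does, Huber's theorem that every complete conformal metric on $\mathbb R^2$ with integrable Gauss curvature is normal [H2]. It requires no sign condition, so it covers both readings of the hypothesis.

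For $n\ge4$ the result is due to Chang, Qing and Yang [CQY] in dimension four; see [WW] for a more general statement. We include a short proof. Write $M_r(f)$ for the mean of $f$ over $B(0,r)$, and put $h=u-U$.

Since $(-\Delta)^{n/2}\log\frac1{|x|}=2c_n\delta_0$, we have $\Delta^{n/2}h=0$. We use the standard interior estimate for solutions of $\Delta^{n/2}f=0$:
$$
\sup_{B(0,r/2)}|D^jf|\le C(n,j)\,r^{-j}M_r(|f|),\qquad j\ge0. \tag{5}
$$
Also $|\nabla U(x)|\le\int|x-y|^{-1}d|\mu|(y)$, so (1) with $s=1/n$ gives
$$
M_r(|\nabla U|)=O(1/r). \tag{6}
$$

Now
$$
R_g=-(n-1)e^{-2u}\big(2\Delta u+(n-2)|\nabla u|^2\big),
$$
so by hypothesis $2\Delta u+(n-2)|\nabla u|^2\le0$ outside a compact set. Take a cutoff $0\le\chi\le1$, supported in $B(0,2r)$ and equal to $1$ on $B(0,r)$, with $|\nabla\chi|\le2/r$. Multiplying by $\chi^2$ and integrating by parts gives, with $C$ independent of $r$,
$$
(n-2)\int\chi^2|\nabla u|^2\le C+4\int\chi|\nabla u||\nabla\chi|\le C+\int\chi^2|\nabla u|^2+4\int|\nabla\chi|^2 .
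$$
As $n\ge4$, it follows that $M_r(|\nabla u|^2)=O(r^{-2})$ as $r\to\infty$. Together with (6), this gives $M_r(|\nabla h|)\to0$. Applying (5) to $f=\partial_ih$ shows that $h$ is constant. **This completes the proof of Theorem 1.** ∎

**Remark.** For even $n\ge6$, the condition $\liminf_{|x|\to\infty}R_g\ge0$ is not sufficient. Let $u=t(|x|^2-1)^2$ with $t>0$. The metric is complete because $u\ge0$. It has $Q_g\equiv0$ because $\deg u<n$, and $R_g\to0$ at infinity. The unit ball $B$ has $|\partial B|_g=n\omega_n$ for every $t$, whereas $|B|_g\to\infty$ as $t\to\infty$. So no constant $C(n,\alpha,\beta)$ works.

## 4. Supplement: removing the dependence on β

### Proof of Theorem 2

In this proof $C$ depends only on $n$. Put
$$
p(x)=\int\log\frac{|y|}{|x-y|}\,d\mu_+(y),\qquad v=u-p,\qquad G=e^{mu},\qquad P=|\partial\Omega|_g .
$$
Thus $v$ is the sum of a convex function and $\int\log\frac{|x-y|}{|y|}\,d\mu_-(y)$. Since $|x|^{-2}$ is locally integrable for $n>2$, both potentials are $C^2$ and can be differentiated twice under the integral sign.

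**Step 1. Two applications of the divergence theorem.** For a vector $\zeta$ with $|\zeta|\le1$, let $L_\zeta f=\Delta f-D^2f(\zeta,\zeta)$. If $r=|x-z|$ and $\theta=(x-z)/r$, then
$$
L_\zeta\log r=\frac{n-2-|\zeta|^2+2(\zeta\cdot\theta)^2}{r^2}\ge\frac{n-3+2(\zeta\cdot\theta)^2}{r^2}\ge m\,(\zeta\cdot\nabla\log r)^2. \tag{7}
$$
Convex functions also satisfy $L_\zeta f\ge0$, so $L_\zeta v\ge0$. Positivity of this kind underlies the superposition principle for the $p$-Laplacian; see [LM].

For a $C^2$ function $\psi$ and $\varepsilon>0$, set $S=(|\nabla\psi|^2+\varepsilon^2)^{1/2}$ and $N=\nabla\psi/S$. Then
$$
|N|\le1,\qquad \operatorname{div}N=\frac{L_N\psi}{S},\qquad N\cdot\nabla\psi\ge S-\varepsilon .
$$

First take $\psi=v$. Then $\operatorname{div}(GN)\ge mG\,(|\nabla v|-\varepsilon-|\nabla p|)$. Integrating over $\Omega$ and letting $\varepsilon\to0$ gives $m\int_\Omega G|\nabla v|\le P+m\int_\Omega G|\nabla p|$. Hence
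$$
\int_\Omega|\nabla G|\le P+2m\int_\Omega G|\nabla p| . \tag{8}
$$

Next fix $z\in\Omega$, take $\psi=v+\log r$ with $r=|x-z|$, and put $\tau=N\cdot\nabla\log r$. Since $e^{mv}r^{-m}=e^{m(\psi-2\log r)}$, inequality (7) gives
$$
\operatorname{div}\big(e^{mv}r^{-m}N\big)\ge m\,e^{mv}r^{-m}\Big(\frac{\tau^2}S+S-\varepsilon-2\tau\Big)\ge-m\varepsilon\,e^{mv}r^{-m}.
$$
The right side is integrable on $\Omega$, and $N-\theta\to0$ as $x\to z$. Integrate over $\Omega\setminus B(z,\delta)$, let $\delta\to0$, and then let $\varepsilon\to0$. The result is $n\omega_ne^{mv(z)}\le\int_{\partial\Omega}e^{mv}r^{-m}d\sigma$. Equivalently,
$$
n\omega_n\,G(z)\le\int_{\partial\Omega}K(x,z)\,G(x)\,d\sigma(x),\qquad K(x,z)=\frac{e^{m(p(z)-p(x))}}{|x-z|^m}. \tag{9}
$$

**Step 2. Two kernel bounds.** We claim that, for every $x$ and every bounded Borel set $E$ with Lebesgue measure $|E|$,
$$
\int_EK(x,z)\,dz\le C|E|^{1/n},\qquad \int_{\mathbb R^n}K(x,z)\,|\nabla p(z)|\,dz\le\frac C{1-a}. \tag{10}
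$$
If $a=0$, then $p=0$ and the claim follows from Lemma 3. Otherwise let $\bar\mu=\mu_+/a$. Jensen's inequality and the triangle inequality give
$$
K(x,z)\le\frac1{|x-z|^{m}}\int\Big(1+\frac{|x-z|}{|z-y|}\Big)^{ma}d\bar\mu(y)\le\int\Big(\frac1{|z-x|}+\frac1{|z-y|}\Big)^md\bar\mu(y).
$$
The first bound now follows from Lemma 3 with $s=m/n$.

For the second bound, let $r>0$ and $z\in B(x,r)$, and put
$$
F(r)=\exp\Big(m\int\log\frac{|x-y|}{r+|x-y|}\,d\mu_+(y)\Big),\qquad k_y(z)=\frac{r+|x-y|}{|z-y|}\le2\Big(1+\frac r{|z-y|}\Big).
$$
By Jensen's inequality and by differentiating $p$, respectively,
$$
e^{m(p(z)-p(x))}\le F(r)\int k_y(z)^{ma}\,d\bar\mu(y),\qquad |\nabla p(z)|\le\int\frac{k_{y'}(z)}{r+|x-y'|}\,d\mu_+(y').
$$
Multiply these inequalities and use $k_y^{ma}k_{y'}\le k_y^{ma+1}+k_{y'}^{ma+1}$. Then apply (1) with $s=(ma+1)/n$, for which $1-s=m(1-a)/n$. We obtain
$$
r^{-n}\int_{B(x,r)}e^{m(p(z)-p(x))}|\nabla p(z)|\,dz\le\frac{C}{1-a}\,mF(r)\int\frac{d\mu_+(y')}{r+|x-y'|}=-\frac{C}{1-a}F'(r).
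$$
Integrate over $0<r<\infty$. Since $0<F\le1$ and $\int_{|x-z|}^\infty r^{-n}dr=|x-z|^{-m}/m$, the second bound follows.

**Step 3. Conclusion.** Let $E_t=\{z\in\Omega:G(z)>t\}$. By (9) and the first bound in (10),
$$
t|E_t|\le\int_{E_t}G\le CP|E_t|^{1/n},\qquad\text{so}\qquad t^{1/m}|E_t|^{1/n}\le CP^{1/m}.
$$
By (9) and the second bound in (10), $\int_\Omega G|\nabla p|\le CP/(1-a)$. The Euclidean isoperimetric inequality, the coarea formula for $G\mathbf 1_\Omega$, and (8) now give
$$
\int_0^\infty|E_t|^{m/n}\,dt\le C\Big(P+\int_\Omega|\nabla G|\Big)\le\frac{CP}{1-a}.
$$
Therefore
$$
|\Omega|_g=\int_\Omega G^{n/m}=\frac nm\int_0^\infty t^{1/m}|E_t|^{1/n}\,|E_t|^{m/n}\,dt\le\frac{C}{1-a}\,P^{n/m}.\qquad∎
$$

### The literal hypothesis in dimension four

**Corollary 4.** *If $n=4$ and $\liminf_{|x|\to\infty}R_g\ge0$, then the inequality of Theorem 2 holds.*

*Proof.* It suffices to show that the biharmonic function $h=u-U$ is convex.

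Let $w=e^u$. Since $R_g=-6w^{-3}\Delta w$, we have $\Delta w\le w^3$ on $\{|x|\ge\rho\}$ for some $\rho\ge1$. For small $\varepsilon>0$, the function $\phi=\varepsilon|x|^{-3}$ satisfies $\Delta\phi=3\varepsilon|x|^{-5}\ge\phi^3$ on this set, and $\phi\le w$ on its boundary. If $\phi-w$ were positive somewhere in the set, it would attain a positive interior maximum. At that point $0\ge\Delta(\phi-w)\ge\phi^3-w^3>0$, a contradiction. Hence $u\ge\log\varepsilon-3\log|x|$ for $|x|\ge\rho$.

By (6),
$$
M_r(|U|)\le|U(0)|+\int_0^rM_s(|\nabla U|)\,ds=O(\log r).
$$
So the negative part of $h$ satisfies $M_r(h^-)=O(\log r)$. The mean value formula for biharmonic functions on $\mathbb R^4$ is $M_r(h)=h(0)+r^2\Delta h(0)/12$. It follows that $M_r(|h|)=O(r^2)$.

By (5) with $j=3$, $h$ is a polynomial of degree at most two. Its quadratic part is nonnegative because $M_r(h^-)=o(r^2)$. Thus $h$ is convex. ∎
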